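\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem*{theoremd}{Theorem D}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathscr I}
\newcommand{\F}{\mathscr F}
\newcommand{\lI}{\underline{\mathscr I}}
\newcommand{\uI}{\overline{\mathscr I}}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[LDP for maps with arbitrary critical points]{Large deviation principle for smooth interval maps with arbitrary critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Large Deviation Principle for every topologically transitive $C^\infty$ interval map. The critical points may be flat, recurrent and infinite in number. The proof also covers the previously known classes of transitive $C^1$ maps with non-flat or flat critical points. For $C^r$ maps the upper bound holds up to an error of $1/r$ times the Lyapunov exponent. This error is optimal: for every finite $r$ we construct a topologically exact $C^r$ $S$-unimodal map with non-recurrent flat critical point for which the principle fails. When all critical points are flat and mildly regular, we compute the rate function and determine all of its zeros.
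\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon X\to X$ be a $C^1$ map of $X=[0,1]$. Write $|\cdot|$ for the Lebesgue measure and $\M$ for the compact space of Borel probability measures on $X$ with the weak topology. We study the distribution of the empirical measures
$$\delta_x^n=\frac1n\sum_{j=0}^{n-1}\delta_{f^j(x)}$$
when $x$ is chosen at random. \emph{The Large Deviation Principle} (the LDP) is the existence of a lower semi-continuous \emph{rate function} $J\colon\M\to[0,\infty]$ such that
\begin{align*}
\liminf_{n\to\infty}\frac1n\log|\{x\colon\delta_x^n\in\G\}|&\ge-\inf_{\G}J\quad\text{for every open }\G\subset\M,\\
\limsup_{n\to\infty}\frac1n\log|\{x\colon\delta_x^n\in\mathcal K\}|&\le-\inf_{\mathcal K}J\quad\text{for every closed }\mathcal K\subset\M.
\end{align*}
By the Contraction Principle \cite{DZ}, it yields large deviation estimates for the Birkhoff averages of all continuous functions.

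For uniformly hyperbolic systems the LDP is classical, see \cite{Kif,You}. For interval maps with critical points there are three main results. Chung, Rivera-Letelier and Takahasi \cite{CRT} proved it for topologically exact maps with H\"older continuous derivative and only non-flat critical points. Takahasi and Tsujii \cite{TT} proved it for all $S$-unimodal maps with a non-flat critical point, and disproved it for a non-transitive bimodal map. Flat critical points were treated by Chung and Takahasi \cite{CT}. Their theorem requires a topologically exact $S$-unimodal map whose critical point is non-recurrent and of polynomial or logarithmic order. Takahasi and Tsujii considered it plausible that the LDP fails for some $S$-unimodal map with a non-recurrent flat critical point.

In this paper we show that a $C^\infty$ transitive map needs no hypothesis on its critical points, and that the same statement is false in every finite smoothness.

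We fix some terminology. The map $f$ is \emph{topologically transitive} if for all non-empty open sets $U,V$ some $f^n(U)$ meets $V$. It is \emph{topologically exact} if for every non-empty open set $U$ some $f^n(U)$ equals $X$. Put $\Crit(f)=\{Df=0\}$. We say $f$ is \emph{$S$-unimodal} if $\Crit(f)$ is a single interior extremum $c$, and $f$ is $C^3$ with negative Schwarzian derivative off $c$. A critical point $c$ is
\begin{itemize}
\item[-] \emph{non-recurrent} if its forward orbit does not accumulate on $c$;
\item[-] \emph{non-flat} if, for some $\ell>1$, the ratio $|Df(x)|/|x-c|^{\ell-1}$ is bounded away from $0$ and $\infty$ near $c$;
\item[-] \emph{flat} if $|f(x)-f(c)|=O(|x-c|^k)$ for every $k$;
\item[-] \emph{regularly flat} if it is isolated in $\Crit(f)$ and
$$\lim_{x\to c}\frac{\log|Df(x)|}{\log|f(x)-f(c)|}=1.$$
\end{itemize}
The critical points allowed in \cite{CRT} are non-flat in this sense. Those of polynomial or logarithmic order are regularly flat, and so is a flat critical point of any $C^\infty$ $S$-unimodal map (Lemma \ref{regular}).

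Let $\M(f)$ be the set of $f$-invariant elements of $\M$. For $\nu\in\M(f)$ let $h(\nu)$ be its entropy and $\chi(\nu)=\int\log|Df|d\nu$ its Lyapunov exponent. If $f$ is transitive then $\chi\ge0$ (Proposition \ref{lower}). Put $\F=h-\chi$ on $\M(f)$ and $\F=-\infty$ elsewhere. As in \cite{CRT,CT}, define
$$\I(\mu)=-\inf_{\G\ni\mu}\sup_{\G}\F,$$
where $\G$ runs over the open neighborhoods of $\mu$.

\begin{theorema}
Let $f\colon X\to X$ be topologically transitive. Assume one of the following:
\begin{itemize}
\item[(i)] $f$ is of class $C^\infty$;
\item[(ii)] $f$ is of class $C^1$ and has finitely many critical points, each of which is non-flat or regularly flat.
\end{itemize}
Then the LDP holds with rate function $\I$.
\end{theorema}

Case (ii) contains the LDPs of both \cite{CT} and \cite{CRT}. Compared with \cite{CT}, it drops non-recurrence, unimodality and the Schwarzian condition. Compared with \cite{CRT}, it admits flat critical points and drops the H\"older condition. Transitivity cannot simply be omitted, by the example in \cite{TT}. The renormalizable maps of \cite{TT} that are not transitive lie outside our scope.

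Theorem A follows from an estimate valid for all transitive $C^1$ maps. Define the local rates
\begin{align*}
\lI(\mu)&=-\inf_{\G\ni\mu}\limsup_{n\to\infty}\frac1n\log|\{x\colon\delta^n_x\in\G\}|,\\
\uI(\mu)&=-\inf_{\G\ni\mu}\liminf_{n\to\infty}\frac1n\log|\{x\colon\delta^n_x\in\G\}|.
\end{align*}
Since $\M$ is compact, the LDP holds with rate function $J$ if and only if $\lI=\uI=J$ \cite[Theorems 4.1.11 and 4.1.18]{DZ}. Let $\theta(f)$ be the infimum of the numbers $\theta\in[0,1]$ for which there is $C>0$ with
\begin{equation}\label{slope}
\max_U|Df|\le C\left(\frac{|f(U)|}{|U|}\right)^{1-\theta}\quad\text{for every compact interval }U\subset X.
\end{equation}
For real $r>1$, write $r=k+\alpha$ with $k$ an integer and $0<\alpha\le1$. We say $f$ is $C^r$ if $D^kf$ exists and is $\alpha$-H\"older continuous.

\begin{theoremb}
Let $f\colon X\to X$ be a topologically transitive $C^1$ map. For every $\mu\in\M(f)$,
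\begin{equation}\label{main}
\lI(\mu)\le\uI(\mu)\le\I(\mu)\le(1-\theta(f))\,\lI(\mu)+\theta(f)\chi(\mu).
\end{equation}
If $\theta(f)=0$, then the LDP holds with rate function $\I$. If $f$ is $C^r$, then $\theta(f)\le1/r$.
\end{theoremb}

Here is the idea of the proof. The lower bound is an adaptation of Young's argument \cite{You}. For the upper bound we construct horseshoes, following the strategy of \cite{Chu,CRT,CT}. Inequality \eqref{slope} with $\theta=0$ is essentially the estimate of \cite[Lemma 3.2]{CRT}, and it fails at a flat critical point. We make two observations. First, to bound the free energy of a horseshoe from below one needs only an upper bound for the derivative on each branch. So the branches may contain critical points, and neither diffeomorphic pull-backs nor inducing schemes are required. Second, the losses caused by $\theta>0$ telescope along an orbit, to a total of about $\theta\chi(\mu)$ per iterate. The bound $\theta(f)\le1/r$ is an inequality of Landau--Kolmogorov type. Errors of this size are familiar from Yomdin's theory \cite{Yom}. See Burguet \cite{Bur} for a similar contrast between $C^\infty$ and $C^r$ concerning physical measures.

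The next theorem shows that \eqref{main} is sharp, and confirms the expectation of Takahasi and Tsujii.

\begin{theoremc}
For every $r>1$ there is a topologically exact $S$-unimodal map $f$ of class $C^r$, with a non-recurrent flat critical point and a fixed point $p$, such that $\theta(f)=1/r$ and
$$\lI(\delta_p)=0,\qquad\uI(\delta_p)=\I(\delta_p)=\frac{\chi(\delta_p)}{r}>0.$$
In particular, the LDP does not hold for $f$ with any rate function.
\end{theoremc}

These maps satisfy every hypothesis of \cite[Theorem A]{CT} except the one on the order of the critical point. Thus $C^\infty$ cannot be replaced by any $C^r$ in Theorem A(i), and the word ``regularly'' cannot be deleted from Theorem A(ii).

We turn to the shape of the rate function. A \emph{post-critical measure} is a limit point of $\{\delta_c^n\}_{n\ge1}$ for some $c\in\Crit(f)$. Let $\mathcal P(f)\subset\M(f)$ be the closed convex hull of the post-critical measures.

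\begin{theoremd}
Let $f\colon X\to X$ be a topologically transitive $C^1$ map whose critical set is finite, non-empty and consists of regularly flat points. For every $\mu\in\M(f)$,
$$\I(\mu)=\min\,(1-t)\bigl(\chi(\mu_1)-h(\mu_1)\bigr),$$
the minimum being over all decompositions $\mu=t\mu_0+(1-t)\mu_1$ with $t\in[0,1]$, $\mu_0\in\mathcal P(f)$ and $\mu_1\in\M(f)$. Hence the set of zeros of $\I$ is the convex hull of
$$\mathcal P(f)\cup\{\nu\in\M(f)\colon h(\nu)=\chi(\nu)\}.$$
\end{theoremd}

The critical points in Theorem D may be recurrent. For the maps of \cite{CT}, the equality $h=\chi$ characterizes the absolutely continuous invariant probability measure $\mu_{\rm ac}$; see \cite[Lemma 2.2 and Sect.\,4]{CT} and \cite{Dob}. So the zeros form the convex hull of $\mathcal P(f)\cup\{\mu_{\rm ac}\}$, or just $\mathcal P(f)$ if $\mu_{\rm ac}$ does not exist. This completes the partial description in \cite[Theorems B and C]{CT}. To illustrate the formula, take the maps $f_b$ of \cite{CT}, whose critical orbit lands on the fixed point $0$. For these,
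$$\I(\mu)=\chi(\mu)-h(\mu)-\mu(\{0\})\log Df_b(0)\qquad(\mu\in\M(f_b)).$$

The paper has four further sections and an appendix. Sect.\,2 collects properties of transitive maps and estimates $\theta(f)$. Theorems A and B are proved in Sect.\,3, Theorem C in Sect.\,4, and Theorem D in Sect.\,5. The appendix contains a topological lemma. Theorem numbers in \cite{CT} refer to the arXiv version of August 2017.

\section{Preliminaries}

\subsection{Notation}
Intervals are compact and non-degenerate unless stated otherwise. For an interval $U$ put
$$s(U)=|f(U)|/|U|,\qquad\|Df\|_U=\max_U|Df|,\qquad\|Df\|=\|Df\|_X.$$
Write $S_n\phi=\sum_{j=0}^{n-1}\phi\circ f^j$. For $\sigma>0$ define the continuous function
$$\psi_\sigma=\log\max\{|Df|,\sigma\}.$$
It decreases to $\log|Df|$ as $\sigma\to0$, so $\chi$ is upper semi-continuous. We metrize $\M$ by
$$\dist(\mu,\nu)=\sup\Bigl\{\int\phi\, d\mu-\int\phi\, d\nu\colon\phi\text{ is $1$-Lipschitz}\Bigr\}.$$
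Balls are convex, $\dist(\delta_x^n,\delta_z^n)\le\max_{j<n}|f^j(x)-f^j(z)|$, and $\dist(\delta_x^n,\delta_x^q)\le(q-n)/q$ for $q\ge n$.

Put $H_0(\varepsilon)=-\varepsilon\log\varepsilon-(1-\varepsilon)\log(1-\varepsilon)$. For $\varepsilon\le1/2$, a set of $n$ elements has at most $e^{H_0(\varepsilon)n}$ subsets of cardinality at most $\varepsilon n$.

\subsection{Transitive maps}
Let $f$ be transitive and $C^1$. By \cite[Theorem 2.19]{Rue}, there are $d\in\{1,2\}$ and intervals $X_i$ ($i\in\mathbb Z/d\mathbb Z$) with disjoint interiors that cover $X$, such that $f(X_i)=X_{i+1}$ and $f^d|_{X_i}$ is topologically mixing. A mixing $C^1$ interval map is topologically exact (see the appendix), so $f^d|_{X_i}$ is exact. Part (b) of the next lemma is essentially \cite[Lemma 2.3]{CRT}.

\begin{lemma}\label{cover}
\begin{itemize}
\item[(a)] For every $\eta>0$ there is $M\ge1$ such that $f^m(U)=X_{i+m}$ for every interval $U\subset X_i$ with $|U|\ge\eta$ and every $m\ge M$.
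\item[(b)] For every $\delta>0$ there is $\eta\in(0,\min_i|X_i|)$ such that if an interval $U\subset X_i$ satisfies $|f^n(U)|\le\eta$, then $|f^j(U)|\le\delta$ for $0\le j\le n$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), cut each $X_i$ into finitely many intervals of length at most $\eta/2$. Then $U$ contains one of them, and we apply exactness to each. For (b), cut into intervals of length at most $\delta/2$. By exactness, the lengths of all their forward images have a positive lower bound. Take $\eta$ smaller than this bound.
\end{proof}

\begin{lemma}\label{dense}
For every $\nu\in\M(f)$, every neighborhood $\G$ of $\nu$ and every $\varepsilon>0$ there is an ergodic $\nu'\in\G$ with $h(\nu')>h(\nu)-\varepsilon$.
\end{lemma}

\begin{proof}
A mixing interval map has the specification property (Blokh, see \cite[Theorem 3.4]{Rue}). The assertion holds for every continuous map with specification \cite{EKW}, \cite[Theorem 2.1]{PS}. This settles the case $d=1$.

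If $d=2$, the common point $a$ of $X_0$ and $X_1$ is fixed. The measure $\nu_0=2\nu|_{X_0\setminus\{a\}}+\nu(\{a\})\delta_a$ is $f^2$-invariant, and $\nu=(\nu_0+f_*\nu_0)/2$. The map $\rho\mapsto(\rho+f_*\rho)/2$ from $\M(f^2|_{X_0})$ to $\M(f)$ is continuous, preserves ergodicity and halves entropy. Apply the first case to $\nu_0$.
\end{proof}

\subsection{Estimates of $\theta(f)$}

\begin{prop}\label{theta}
Let $f$ be transitive.
\begin{itemize}
\item[(a)] If $f$ is $C^r$, then $\theta(f)\le1/r$. If $f$ is $C^\infty$, then $\theta(f)=0$.
\item[(b)] If $f$ is $C^1$ with finitely many critical points, each non-flat or regularly flat, then $\theta(f)=0$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Write $r=k+\alpha$ as before. Let $x\in U$ and $s=s(U)$. Take an interval $V\subset U$ that contains $x$ and has length $t=|U|(s/\|Df\|)^{1/r}$. Let $P$ be the Taylor polynomial of $f$ at $x$ of degree $k$. Then $|f-P|\le Ct^r$ on $V$, with $C$ depending only on $f$ and $r$. Hence $|P(V)|\le s|U|+2Ct^r$. Markov's inequality for polynomials states that $\max_V|DP|\le k^2|P(V)|/|V|$. Therefore
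$$|Df(x)|=|DP(x)|\le k^2\bigl(s|U|/t+2Ct^{r-1}\bigr)\le C's^{1-1/r}.$$

(b) Fix a small $\rho>0$. Suppose $U$ is not contained in the $\rho$-neighborhood of a critical point. Then either $|U|\ge\rho/2$, or $U$ stays at distance at least $\rho/2$ from $\Crit(f)$. In both cases $s(U)$ is bounded below, since $f$ is not constant on any interval. So it suffices to treat intervals $U$ close to a critical point $c$.

Let $c$ be non-flat and put $t=\max_{x\in U}|x-c|$. Then $\|Df\|_U\le Ct^{\ell-1}$. Also $U$ has a subinterval of length $|U|/4$ on which $|x-c|\ge t/2$. Hence $s(U)\ge t^{\ell-1}/C$, after enlarging $C$.

Let $c$ be regularly flat and put $g=|f-f(c)|$. Given $\varepsilon\in(0,1)$, we have $g^{1+\varepsilon}\le|Df|\le g^{1-\varepsilon}$ near $c$. With $m=\max_Ug$ this gives $\|Df\|_U\le m^{1-\varepsilon}$. If $\min_Ug\le m/2$, then $s(U)\ge|f(U)|\ge m/2$. Otherwise $|Df|\ge(m/2)^{1+\varepsilon}$ on $U$. In both cases $s(U)\ge(m/2)^{1+\varepsilon}$, so $\|Df\|_U\le2s(U)^{(1-\varepsilon)/(1+\varepsilon)}$. Since $\varepsilon$ is arbitrary, $\theta(f)=0$.
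\end{proof}

Following \cite{CT}, suppose that $\zeta_2(f(x))=|\zeta_1(x)|^{\ell(x)}$ near $c$, where $\zeta_1,\zeta_2$ are $C^1$ diffeomorphisms of $\mathbb R$ with $\zeta_1(c)=0=\zeta_2(f(c))$. The point $c$ is \emph{of polynomial order} if $\ell(x)=|x-c|^{-v(x)}$, and \emph{of logarithmic order} if $\ell(x)=v(x)|\log|x-c||^\alpha$. Here $v$ is $C^1$, $v(c)>0$ and $\alpha>0$.

\begin{lemma}\label{regular}
Let $c\in\Crit(f)$ and $g=|f-f(c)|$.
\begin{itemize}
\item[(a)] If $c$ is regularly flat and $a\in(0,1)$, then $g^a$ is $1$-Lipschitz near $c$. In particular $c$ is flat.
\item[(b)] If $c$ is of polynomial or logarithmic order, then it is regularly flat.
\item[(c)] If $f$ is a $C^\infty$ $S$-unimodal map and $c$ is flat, then $c$ is regularly flat.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Near $c$ we have $|Df|\le g^{1-a}$, so $|D(g^a)|=ag^{a-1}|Df|\le1$.

(b) Put $G=\zeta_2\circ f$ and $t=|x-c|$. Near $c$, $G$ is comparable to $g$ and $|DG|$ to $|Df|$. From $\log G=\ell\log|\zeta_1|$ we compute
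$$\frac{(x-c)D\log G(x)}{\ell(x)}=\begin{cases}(v(c)+o(1))|\log t|&\text{(polynomial order)},\\ \alpha+1+o(1)&\text{(logarithmic order)}.\end{cases}$$
Hence $\log|DG|-\log G=O(|\log t|)$. This is $o(|\log G|)$, because $|\log G|=(1+o(1))\ell|\log t|$ and $\ell\to\infty$.

(c) The function $|Df|^{-1/2}$ is convex on each side of $c$ and tends to $\infty$ at $c$. So $|Df|$ is monotone on each side near $c$, and $g(x)\le|x-c||Df(x)|\le|Df(x)|$. Conversely, let $\varepsilon\in(0,1)$. Flatness gives $|x-c|\ge g(x)^\varepsilon$ near $c$. The proof of Proposition \ref{theta}(a), applied to the interval between $c$ and $x$, gives
$$|Df(x)|\le C(g(x)/|x-c|)^{1-\varepsilon}\le Cg(x)^{(1-\varepsilon)^2}.\qedhere$$
\end{proof}

\section{Proof of the large deviation bounds}

Throughout this section $f$ is a transitive $C^1$ map.

\subsection{The lower bound}

\begin{lemma}\label{ball}
Let $\varepsilon,\sigma>0$. If $\delta>0$ is small enough, then for all $x,z\in X$ and $n\ge1$, the inequality
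$$|z-x|\le\delta\exp\Bigl(-\max_{0\le j\le n}(S_j\psi_\sigma(x)+\varepsilon j)\Bigr)$$
implies $|f^j(z)-f^j(x)|\le\delta$ for $0\le j\le n$.
\end{lemma}

\begin{proof}
For small $\delta$, uniform continuity gives $|Df(w')|\le e^{\psi_\sigma(w)+\varepsilon}$ whenever $|w-w'|\le\delta$. By induction on $j$,
$$|f^j(z)-f^j(x)|\le|z-x|e^{S_j\psi_\sigma(x)+\varepsilon j}\le\delta.\qedhere$$
\end{proof}

\begin{prop}\label{lower}
Let $\nu\in\M(f)$ and let $\G$ be an open neighborhood of $\nu$.
\begin{itemize}
\item[(a)] $\chi(\nu)\ge0$.
\item[(b)] For every $\varepsilon>0$ there is an ergodic $\nu'\in\G$ with $\F(\nu')>\F(\nu)-\varepsilon$.
\item[(c)] $\displaystyle\liminf_{n\to\infty}\frac1n\log|\{x\colon\delta_x^n\in\G\}|\ge\F(\nu)$.
\end{itemize}
Consequently $\F\le0$ and $\uI\le\I$.
\end{prop}

\begin{proof}
(a) We may assume that $\nu$ is ergodic. If $\chi(\nu)<0$, choose $\sigma,\varepsilon$ with $\int\psi_\sigma d\nu+\varepsilon<0$. For $\nu$-a.e.\ $x$ the sums $S_j\psi_\sigma(x)+\varepsilon j$ are bounded above. By Lemma \ref{ball}, for every small $\delta$ there is an interval all of whose images have length at most $2\delta$. This contradicts Lemma \ref{cover}(a).

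(b) Combine Lemma \ref{dense} with the upper semi-continuity of $\chi$.

(c) By (b) we may assume that $\nu$ is ergodic. Let $\varepsilon>0$ be so small that $\G$ contains the $2\varepsilon$-ball around $\nu$. Choose $\sigma$ with $\int\psi_\sigma d\nu<\chi(\nu)+\varepsilon$. By (a) and the ergodic theorem, the set
$$A_n=\Bigl\{x\colon\dist(\delta_x^n,\nu)<\varepsilon,\ \max_{0\le j\le n}S_j\psi_\sigma(x)\le n(\chi(\nu)+2\varepsilon)\Bigr\}$$
satisfies $\nu(A_n)\to1$.

Fix a small $\delta<\varepsilon$. By Katok's entropy formula \cite[Theorem 1.1]{Kat}, for all large $n$ the set $A_n$ contains at least $e^{n(h(\nu)-\varepsilon)}$ points, any two of which are more than $2\delta$ apart at some time $j<n$. By Lemma \ref{ball}, the balls of radius $\delta e^{-n(\chi(\nu)+3\varepsilon)}$ around these points are disjoint and contained in $\{z\colon\delta_z^n\in\G\}$. Their total length is at least $\delta e^{n(\F(\nu)-4\varepsilon)}$. Let $n\to\infty$ and then $\varepsilon\to0$.
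\end{proof}

\subsection{The derivative on small intervals}
The next lemma replaces all distortion estimates.

\begin{lemma}\label{key}
Let $\theta(f)<\tau<1$ and $\varepsilon,\sigma>0$. There is $\delta>0$ such that if $W$ is an interval with $|f^j(W)|\le\delta$ for $0\le j<n$, then for every $x\in W$,
$$\max_W|Df^n|\le\left(\frac{|f^n(W)|}{|W|}\right)^{1-\tau}\exp\bigl(\tau S_n\psi_\sigma(x)+\varepsilon n\bigr).$$
\end{lemma}

\begin{proof}
The product of the numbers $s(f^j(W))$, $0\le j<n$, is $|f^n(W)|/|W|$. So it suffices to prove
\begin{equation}\label{onestep}
\|Df\|_U\le e^\varepsilon s(U)^{1-\tau}e^{\tau\psi_\sigma(x)}\quad\text{whenever }|U|\le\delta\text{ and }x\in U.
\end{equation}
Take $\theta<\tau$ and $C$ for which \eqref{slope} holds. Choose $s_0>0$ with $Cs_0^{\tau-\theta}\le\sigma^\tau$. If $s(U)\le s_0$, then $\|Df\|_U\le\sigma^\tau s(U)^{1-\tau}$, and \eqref{onestep} follows.

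Now suppose $s(U)>s_0$. Choose $\delta$ so that $Df$ varies by at most $(e^\varepsilon-1)\min\{s_0,\sigma\}$ on intervals of length at most $\delta$. Since $\min_U|Df|\le s(U)$, we get $\|Df\|_U\le e^\varepsilon s(U)$. We also get $\|Df\|_U\le e^{\varepsilon+\psi_\sigma(x)}$. A weighted geometric mean of these two inequalities is \eqref{onestep}.
\end{proof}

\subsection{Horseshoes with critical points}

\begin{lemma}\label{horse}
Let $W_1,\dots,W_k$ be pairwise disjoint subintervals of an interval $Y$, and suppose $f^q(W_l)\supset Y$ for each $l$. Put $D_l=\max_{W_l}|Df^q|$. There is a probability measure $\widehat\nu$ on $\bigcup_lW_l$ such that $\nu=\int\delta_z^q\,d\widehat\nu(z)$ belongs to $\M(f)$ and
$$q\F(\nu)\ge\log\sum_{l=1}^kD_l^{-1}.$$
\end{lemma}

\begin{proof}
Let $K$ be the compact set of points whose $f^q$-orbit stays in $\bigcup_lW_l$. The itinerary map is a continuous semi-conjugacy from $f^q|_K$ to the full shift on $k$ symbols. It is onto by the covering hypothesis. Hence the Bernoulli measure with weights $p_l=D_l^{-1}/\sum_jD_j^{-1}$ lifts to an $f^q$-invariant measure $\widehat\nu$ on $K$. We have
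\begin{align*}
qh(\nu)&=h(f^q;\widehat\nu)\ge-\sum_lp_l\log p_l,\\
q\chi(\nu)&=\int\log|Df^q|\,d\widehat\nu\le\sum_lp_l\log D_l.
\end{align*}
Subtracting gives the claim.
\end{proof}

\subsection{End of the proofs of Theorems A and B}

\begin{proof}[Proof of Theorem B]
The first inequality in \eqref{main} is trivial, and the second is in Proposition \ref{lower}. Since $\I(\mu)\le\chi(\mu)-h(\mu)$, all three rates are finite at $\mu$, and the third inequality holds if $\theta(f)=1$. So let $\theta(f)<\tau<1$ and $\varepsilon>0$.

Choose $\sigma$ with $\int\psi_\sigma d\mu<\chi(\mu)+\varepsilon$. Take $\delta<\varepsilon$ from Lemma \ref{key}, then $\eta$ from Lemma \ref{cover}(b), and then $M$ from Lemma \ref{cover}(a). The set
$$\G=\Bigl\{\nu\colon\dist(\nu,\mu)<\varepsilon,\ \int\psi_\sigma d\nu<\chi(\mu)+\varepsilon\Bigr\}$$
is an open neighborhood of $\mu$. Put $E_n=\{x\colon\delta_x^n\in\G\}$. For large $n$ it has positive measure, by Proposition \ref{lower}(c). Choose $i$ with $|E_n\cap X_i|\ge|E_n|/2$.

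For each $x\in E_n\cap X_i$, continuity provides an interval $W(x)\subset X_i$ that contains $x$ and satisfies $|f^n(W(x))|=\eta$. Then $|f^j(W(x))|\le\delta$ for $0\le j\le n$, and $|W(x)|\ge\eta\|Df\|^{-n}$. By Vitali's covering lemma, there are finitely many pairwise disjoint intervals $W_1,\dots,W_k$ among them with
$$\sum_l|W_l|\ge|E_n|/10.$$

Let $q$ be the least multiple of $d$ with $q\ge n+M$. Then $f^q(W_l)=X_i$ for each $l$. By Lemma \ref{key},
$$D_l=\max_{W_l}|Df^q|\le\|Df\|^{M+1}|W_l|^{\tau-1}e^{n(\tau\chi(\mu)+2\varepsilon)}.$$
We apply Lemma \ref{horse} and use $\sum_l|W_l|^{1-\tau}\ge(\sum_l|W_l|)^{1-\tau}$. We obtain $\nu_n\in\M(f)$ with
$$q\F(\nu_n)\ge(1-\tau)\log\frac{|E_n|}{10}-n(\tau\chi(\mu)+2\varepsilon)-(M+1)\log\|Df\|.$$

Every $z\in\bigcup_lW_l$ satisfies $\dist(\delta_z^q,\mu)\le\varepsilon+\delta+(M+1)/q$. Hence $\dist(\nu_n,\mu)<3\varepsilon$ for large $n$. Since $q/n\to1$ and $\limsup_n\frac1n\log|E_n|\ge-\lI(\mu)$, it follows that
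$$\sup_{\dist(\nu,\mu)<3\varepsilon}\F(\nu)\ge-(1-\tau)\lI(\mu)-\tau\chi(\mu)-2\varepsilon.$$
Letting $\varepsilon\to0$ and $\tau\to\theta(f)$ proves \eqref{main}.

If $\mu\notin\M(f)$, then $\lI(\mu)=\uI(\mu)=\I(\mu)=\infty$. Indeed, $\M(f)$ is closed, and $\delta_x^n$ approaches it uniformly in $x$. So $\theta(f)=0$ implies $\lI=\uI=\I$ on all of $\M$, which is the LDP. The last assertion is Proposition \ref{theta}(a).
\end{proof}

Theorem A follows from Theorem B and Proposition \ref{theta}. We record one more fact, which is used in both remaining sections.

\begin{lemma}\label{flat}
If $c$ is a flat critical point and $\mu$ is a limit point of $\{\delta_c^n\}$, then $\lI(\mu)=0$.
\end{lemma}

\begin{proof}
Given $\varepsilon>0$, choose $k$ with $k\varepsilon>1+\log\|Df\|$. If $n$ is large and $|x-c|\le e^{-\varepsilon n}$, then $|f(x)-f(c)|\le e^{-k\varepsilon n}$. Hence $|f^j(x)-f^j(c)|\le e^{-n}$ for $1\le j\le n$. So for every neighborhood $\G$ of $\mu$, the inequality $|\{x\colon\delta_x^n\in\G\}|\ge e^{-\varepsilon n}$ holds for infinitely many $n$.
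\end{proof}

\section{Failure of the LDP in finite smoothness}

In this section we prove Theorem C. Fix $r>1$ and put $\theta=1/r$ and $B_k=2^{k^2}$.

The critical orbit will spend long periods alternately near a fixed point $p$ and near an orbit of period two. Oscillating critical orbits go back to Hofbauer and Keller \cite{HK}. By flatness, a sub-exponentially large set follows the critical orbit for $n$ iterates. We shape the critical point so that most of this set can leave only at times of order $B_k$, when the critical orbit has spent most of its past away from $p$.

\subsection{The shape of the critical point}
For $y\ge0$, $\lambda\in[1.9,2]$ and $\kappa\in[0,0.1]$ define
$$u_k(y)=\frac1{B_k}\int_{B_k}^{2B_k}\frac{y}{y+e^{-b}}\,db,\qquad
\gamma(y)=\frac y\lambda+\kappa\Bigl(y^\theta+\sum_{k\ge1}2^{-k}u_k(y)\Bigr).$$
Then $\gamma$ is an increasing concave homeomorphism of $[0,\infty)$, smooth on $(0,\infty)$. Put
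$$g=\gamma^{-1},\qquad f(x)=1-g(|x|)\quad(x\in\mathbb R).$$
For $\kappa=0$ this is the tent map of slope $\lambda$. Call $y\in(0,1]$ \emph{exceptional of rank $k$} if
$$B_k/2\le|\log y|\le2B_k/(1-\theta).$$

\begin{lemma}\label{shape}
Let $\kappa>0$.
\begin{itemize}
\item[(a)] If $y\in(0,1]$ is not exceptional, then $yD\gamma(y)\le y^\theta$.
\item[(b)] $f$ has negative Schwarzian derivative off $0$.
\item[(c)] $f$ is $C^r$ on compact intervals, and $0$ is its only critical point.
\item[(d)] The function $\ell$ defined near $0$ by $1-f(x)=|x|^{\ell(x)}$ satisfies $\ell(x)\to\infty$ and $|D\ell(x)|\to\infty$ as $x\to0$. In particular $0$ is flat.
\end{itemize}
\end{lemma}

Item (d) is the standing assumption on flat critical points in \cite{CT}.

\begin{proof}
(a) The function $w(y)=y/(y+a)$ satisfies
$$yDw=\frac{ay}{(y+a)^2}\le\min\{a/y,\,y/a\}.$$
Let $e^{-2B_k}\le a\le e^{-B_k}$. If $|\log y|<B_k/2$, then $a/y\le y\le y^\theta$. If $|\log y|>2B_k/(1-\theta)$, then $y/a\le y^\theta$. So $yDu_k(y)\le y^\theta$ unless $y$ is exceptional of rank $k$. Since $1/\lambda+2\kappa<1$, (a) follows.

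(b) The function $\gamma$ is a positive combination of the functions $w=y$, $y^\theta$ and $y/(y+a)$. Each satisfies $Dw>0$ and $3(D^2w)^2\le2Dw\,D^3w$, with strict inequality for $y^\theta$. By the Cauchy--Schwarz inequality, $3(D^2\gamma)^2<2D\gamma\,D^3\gamma$. So $\gamma$ has positive Schwarzian derivative, and that of its inverse is negative.

(c) Each $w$ above satisfies $|y^{j-1}D^jw|\le j!\,Dw$. Hence the functions $q_j=y^{j-1}D^j\gamma/D\gamma$ are bounded. They obey $yDq_j=(j-1)q_j+q_{j+1}-q_jq_2$. By induction, $(D^jg)(\gamma(y))$ equals $y\,(yD\gamma(y))^{-j}$ times a polynomial in $q_2,\dots,q_j$. Since $yD\gamma(y)\ge\kappa\theta y^\theta$, we get
$$|(D^jg)(\gamma(y))|\le C_j\,y^{1-j\theta},\qquad|D(D^jg\circ\gamma)(y)|\le C_j\,y^{-j\theta}.$$
Write $r=k+\alpha$ with $0<\alpha\le1$, so that $1-k\theta=\alpha\theta$. The first bound shows that $f$ is $C^k$, with $D^jf(0)=0$ for $1\le j\le k$. The second gives
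$$|D^kg(\gamma(y))-D^kg(\gamma(y'))|\le C|y^{\alpha\theta}-y'^{\alpha\theta}|\le C|y^\theta-y'^\theta|^\alpha.$$
As $\kappa|y^\theta-y'^\theta|\le|\gamma(y)-\gamma(y')|$, the function $D^kf$ is $\alpha$-H\"older continuous. Clearly $Df\ne0$ off $0$.

(d) Let $y<1$ satisfy $B_k\le|\log y|<B_{k+1}$ with $k$ large. Then $u_{k+1}(y)\ge1/2$, so
\begin{equation}\label{gammalow}
\gamma(y)\ge\kappa2^{-k-2}\ge\kappa/|\log y|.
\end{equation}
With $t=|x|=\gamma(y)$, this gives $\ell=\log y/\log t\to\infty$.

Extending the integral to all $b\in\mathbb R$ shows that $yDu_j(y)\le1/B_j$. If $|\log y|\le2B_j/(1-\theta)$, then $j\ge k$ and $|\log y|\,yDu_j(y)\le2/(1-\theta)$. For all other $j$ we have $yDu_j(y)\le y^\theta$. Summing over $j$ and using \eqref{gammalow}, we obtain $|\log y|\,yD\gamma(y)\le Ct$. Therefore
$$\frac{d\log\ell}{dt}=-\frac1{|\log y|\,yD\gamma(y)}+\frac1{t|\log t|}\le-\frac1{2Ct}$$
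for small $t$, and $|D\ell|\to\infty$.
\end{proof}

\subsection{Choice of the critical orbit}
The inverse branches of $f$ are $R(z)=\gamma(1-z)$ and $L(z)=-\gamma(1-z)$. We write compositions as words. Put $A=[0.1,0.77]$ and $A'=[-1.1,-0.1]$. For $(\lambda,\kappa)=(2,0)$ we have $R(0)=0.5$ and
\begin{align*}
R(A)&=[0.115,0.45],&RL(A)&=[0.5575,0.725],\\
L(A)&=[-0.45,-0.115],&L(A')&=[-1.05,-0.55].
\end{align*}
As $(\lambda,\kappa)\to(2,0)$, $\gamma$ tends to $y/2$ in the $C^2$ topology on compact subsets of $(0,\infty)$. Hence there are $\lambda_0<2$ and $\kappa_0>0$ such that for all $(\lambda,\kappa)\in[\lambda_0,2]\times[0,\kappa_0]$,
\begin{gather}
1.9\le|Df(x)|\le2.1\ \text{ and }\ |D^2f(x)|\le1\quad\text{if }0.01\le|x|\le1.1;\label{exp}\\
R(0)\in A,\quad R(A)\subset[0.1,0.5],\quad RL(A)\subset[0.55,0.77],\quad L(A\cup A')\subset A'.\label{incl}
\end{gather}
Thus $R$ and $RL$ are contractions of $A$ into itself. Let $p\in[0.1,0.5]$ be the fixed point of $R$.

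For $j\ge0$ put $\omega_j=L$ if $j$ is odd and lies in $\bigcup_{k\ge1}[B_k/k,kB_k]$, and $\omega_j=R$ otherwise. Then $\omega_0=R$, and no two consecutive letters are $L$. So the limits
$$z_j=\lim_{m\to\infty}\omega_j\omega_{j+1}\cdots\omega_m(p)$$
exist and depend continuously on $(\lambda,\kappa)$. They satisfy $f(z_j)=z_{j+1}$. Moreover $z_j\in A$ if $\omega_j=R$, and $z_j\in A'$ if $\omega_j=L$.

At $(\lambda,\kappa)=(2,0)$ we have $f(1)=-1<L^N(z_0)$ for all $N$. At $(\lambda_0,0)$ we have $f(1)>-1$, while $L^N(z_0)\to-1/(\lambda_0-1)<-1$ as $N\to\infty$. Fix $N\ge2$ with $L^N(z_0)<f(1)$ at $(\lambda_0,0)$. Then fix $\kappa>0$ so small that the two strict inequalities persist at $(2,\kappa)$ and $(\lambda_0,\kappa)$. The intermediate value theorem gives $\lambda$ with
$$f(1)=L^N(z_0).$$

From now on the parameters are fixed and $X=[f(1),1]$. An affine change of coordinates turns $X$ into $[0,1]$ and affects none of the claims. Since $g(1)\le2$, we have $X\subset[-1,1]$ and $f(X)=X$. The critical orbit $c_j=f^j(0)$ satisfies
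$$c_1=1,\qquad c_2,\dots,c_{N+1}\in A',\qquad c_{N+2+j}=z_j\quad(j\ge0).$$
In particular $|c_j|\ge0.1$ for all $j\ge1$, so $0$ is non-recurrent.

\subsection{Recovery of expansion}
We use bound periods in the manner of Benedicks and Carleson \cite{BC}. For $0<|x|<0.01$ put $y(x)=1-f(x)$ and
$$m(x)=\min\{j\ge1\colon|f^j(x)-c_j|\ge0.05\}.$$

\begin{lemma}\label{bound}
Let $0<|x|<0.01$, $y=y(x)$ and $m=m(x)$.
\begin{itemize}
\item[(a)] $|\log y|-3\le m\le1+2|\log y|$ and $|Df^m(x)|\ge4$.
\item[(b)] If $y$ is not exceptional, then $|Df^m(x)|\ge|Df^{m-1}(f(x))|^\theta/25$.
\item[(c)] There is $k_0$, independent of $x$, such that if $k\ge k_0$ and $4B_k/k\le m'\le\min\{m,kB_k\}$, then at least $m'/4$ of the points $f^j(x)$, $1\le j<m'$, are negative.
\end{itemize}
\end{lemma}

\begin{proof}
Put $e_j=|f^j(x)-c_j|$, so that $e_1=y<0.02$. For $1\le j<m$ the segment between $f^j(x)$ and $c_j$ lies in $\{|z|\ge0.05\}$. By \eqref{exp}, $1.9\le e_{j+1}/e_j\le2.1$. Hence $0.05\le e_m\le0.105$, which gives the bounds on $m$.

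Also $\sum_{j<m}e_j\le0.11$. So the distortion of $f^{m-1}$ on $[f(x),1]$ is at most $e^{0.06}$, and
$$0.04\le y\,|Df^{m-1}(f(x))|\le1.$$
Since $|Df(x)|=1/D\gamma(y)$, we obtain $|Df^m(x)|\ge0.04/(yD\gamma(y))$. By concavity, $yD\gamma(y)\le\gamma(y)=|x|<0.01$, which completes (a). Lemma \ref{shape}(a) gives (b).

For (c), let $j<m'$ be such that $j-N-2$ is odd and at least $B_k/k$. Then $c_j\le-0.1$, and so $f^j(x)<0$. There are at least $(3m'/4-N-3)/2-1$ such $j$. This exceeds $m'/4$ when $k$ is large.
\end{proof}

Consider an orbit that avoids $0$. We divide it into \emph{free times} and \emph{bound periods} as follows. Let $i$ be a time not in an earlier bound period. If $|f^i(x)|\ge0.01$, then $i$ is free. Otherwise $[i,i+m(f^i(x)))$ is a bound period. By \eqref{exp} and Lemma \ref{bound}(a),
\begin{equation}\label{unbounded}
\sup_n|Df^n(x)|=\infty\quad\text{for every $x\in X$ whose orbit avoids }0.
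\end{equation}

\begin{lemma}\label{exact}
$f\colon X\to X$ is topologically exact.
\end{lemma}

\begin{proof}
Let $U\subset X$ be an open interval.
\smallskip

\noindent{\it Step 1: Some image of $U$ contains $0$.}
Suppose not. Then all the maps $f^n|_U$ are diffeomorphisms onto their images. If these images are pairwise disjoint, then $\sum_n\int_U|Df^n|\le2$. So $Df^n\to0$ almost everywhere on $U$, contrary to \eqref{unbounded}.

Otherwise $f^a(U)$ meets $f^{a+b}(U)$ for some $a\ge0$ and $b\ge1$. Then $J=\bigcup_{j\ge0}f^{a+jb}(U)$ is an open interval whose images avoid $0$, and $f^b(J)\subset J$. The increasing map $f^{2b}\colon\overline J\to\overline J$ has a fixed point with derivative at most $1$. Since $0$ is not periodic, this again contradicts \eqref{unbounded}.
\smallskip

\noindent{\it Step 2: Some image of $U$ contains $p$.}
By Step 1, some image of $U$ contains a left neighborhood of $1$. Put $\Psi_m=RL^N\omega_0\cdots\omega_{m-1}$, a monotone map on $A$. If $\omega_m=R$, then $\Psi_m(z_m)=1$. Moreover $\Psi_m(p)\to1$ as $m\to\infty$.

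There are arbitrarily large $m$ with $\omega_m\omega_{m+1}\omega_{m+2}\omega_{m+3}=RLRL$. For these, $z_m>p$ and $z_{m+2}>p$ by \eqref{incl}. The maps $\Psi_m$ and $\Psi_{m+2}=\Psi_mRL$ have opposite orientations. So one of $\Psi_m(p)$ and $\Psi_{m+2}(p)$ is smaller than $1$. Thus preimages of $p$ accumulate at $1$ from the left.
\smallskip

\noindent{\it Step 3: Some image of $U$ equals $X$.}
As $f$ reverses orientation at $p$, some image of $U$ contains a left neighborhood of $p$. It therefore contains $R^{2j}([0,p])$ for some $j$, so a later image contains $[0,p]$. Finally $f^2([0,p])=[c_2,p]$, and $f([c_2,p])\supset[c_3,1]\supset[0,1]$, and $f([0,1])=X$.
\end{proof}

\subsection{End of the proof of Theorem C}
Put $\chi_p=\chi(\delta_p)\ge\log1.9$.

\begin{prop}\label{gap}
$\lI(\delta_p)=0$ and $\uI(\delta_p)\ge\theta\chi_p$.
\end{prop}

\begin{proof}
We have $\omega_j=R$ for $(k-1)B_{k-1}<j<B_k/k$, and $(k-1)B_{k-1}=o(B_k/k)$. Hence $\delta_0^n\to\delta_p$ along $n=\lfloor B_k/k\rfloor$. Lemma \ref{flat} gives $\lI(\delta_p)=0$.

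For the second claim, let $\varepsilon>0$ be small. Take an open interval $V\subset(0.01,1)$ around $p$ on which $|Df|\ge e^{\chi_p-\varepsilon}$. The set $\G=\{\nu\colon\nu(V)>1-\varepsilon\}$ is an open neighborhood of $\delta_p$. Let $n=B_k$ with $k\ge\max\{k_0,1/\varepsilon\}$.

Let $x$ satisfy $\delta_x^n\in\G$, and assume that its orbit avoids $0$. This excludes only countably many points. Call a time $i\in[0,n)$ \emph{bad} if $f^i(x)\notin V$. There are fewer than $\varepsilon n$ bad times. Each bound period begins with one.

If some bound period begins before $n$ and is not contained in $[0,n)$, let $n'$ be its first time. Otherwise put $n'=n$. Then
$$n-n'\le4\varepsilon n.$$
Indeed, either $n-n'<4B_k/k\le4\varepsilon n$, or Lemma \ref{bound}(c) shows that at least a quarter of the times in $[n',n)$ are bad.

Call a bound period in $[0,n')$ that begins at $i$ \emph{exceptional} if $y(f^i(x))$ is exceptional. If the rank $l$ is large, the length of the period lies in $[4B_l/l,lB_l]$ by Lemma \ref{bound}(a). Then at least a quarter of its times are bad, by Lemma \ref{bound}(c). The other exceptional periods have bounded length and contain a bad time. So the exceptional periods have total length at most $C\varepsilon n$, with $C$ independent of $\varepsilon$, $k$ and $x$.

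Thus at least $(1-(C+5)\varepsilon)n$ times in $[0,n')$ are neither bad nor in an exceptional period. At free times, and at non-initial times of bound periods, we have $|Df|>1$. Apply Lemma \ref{bound}(a) to the exceptional periods and Lemma \ref{bound}(b) to the others. This gives
\begin{align*}
\log|Df^{n'}(x)|&\ge\theta(\chi_p-\varepsilon)(1-(C+5)\varepsilon)n-\varepsilon n\log25\\
&\ge(\theta\chi_p-C'\varepsilon)n.
\end{align*}

Fewer than $\varepsilon n$ of the points $x,\dots,f^{n-1}(x)$ are negative. So at most $e^{H_0(\varepsilon)n}$ sequences of signs occur. On the set of points $x$ as above with a given sequence of signs and a given $n'$, the map $f^{n'}$ is injective. By change of variables,
$$|\{x\colon\delta_x^n\in\G\}|\le|X|(n+1)\exp\bigl(n(H_0(\varepsilon)+C'\varepsilon-\theta\chi_p)\bigr).$$
Let $k\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem C]
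By Lemmas \ref{shape} and \ref{exact}, $f$ is a topologically exact $C^r$ $S$-unimodal map, and its critical point is flat and non-recurrent. Proposition \ref{gap} and Theorem B give
$$\theta\chi_p\le\uI(\delta_p)\le\I(\delta_p)\le\theta(f)\chi_p\le\theta\chi_p.$$
So equality holds throughout. Since $\lI(\delta_p)\ne\uI(\delta_p)$, the LDP fails.
\end{proof}

\begin{remark}
The failure is visible for the single observable $\phi(x)=|x-p|$. For small $t>0$, the set $\{\nu\colon\int\phi\,d\nu<t\}$ is a neighborhood of $\delta_p$ contained in the set $\G$ above. So the sequence $\frac1n\log|\{S_n\phi<tn\}|$ has upper limit $0$ and a negative lower limit.
\end{remark}

\begin{remark}
In \cite{TT} unimodal maps must preserve the boundary of the interval. To meet this convention, consider $f$ on $[z_*,-z_*]$, where $z_*\in A'$ is the fixed point of $L$. The proofs of Lemma \ref{bound} and Proposition \ref{gap} apply unchanged, so the LDP fails there too.
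\end{remark}

\section{Structure of the rate function}

In this section $f$ satisfies the hypotheses of Theorem D. We split a typical orbit of an ergodic measure into blocks that follow a critical orbit and a remainder that stays away from $\Crit(f)$.

Splittings of this kind were used to study the continuity of Lyapunov exponents by Buzzi, Crovisier and Sarig \cite{BCS}, and for interval maps by Delplanque and Li \cite{DL}. Our additional task is to identify the limit of the blocks as an element of $\mathcal P(f)$. For this we use a stopping rule that accommodates recurrence.

\subsection{Estimates near the critical points}
Put $\Lambda_0=1+\log\|Df\|\ge1$ and $\Lambda=\Lambda_0-\log|Df|\ge1$.

\begin{lemma}\label{local}
For every $\varepsilon\in(0,1)$ there is $\delta\in(0,\varepsilon)$ such that for all $x\notin\Crit(f)$:
\begin{itemize}
\item[(a)] if $|z-x|\le\delta e^{-\varepsilon\Lambda(x)}$, then $0<|Df(z)|\le e^{\varepsilon\Lambda(x)}|Df(x)|$;
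\item[(b)] if $c\in\Crit(f)$ and $|x-c|\le\delta$, then $|f(x)-f(c)|\le e^{\varepsilon\Lambda(x)}|Df(x)|$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $c\in\Crit(f)$ and $g=|f-f(c)|$. As $x\to c$, both $\log g(x)$ and $\log|Df(x)|$ equal $-(1+o(1))\Lambda(x)$. This gives (b).

It also gives $e^{-\varepsilon\Lambda(x)}\le g(x)^{\varepsilon/2}/2$ near $c$. Suppose $|z-x|\le e^{-\varepsilon\Lambda(x)}$. By Lemma \ref{regular}(a),
$$1/2\le(g(z)/g(x))^{\varepsilon/2}\le3/2.$$
Hence $z\ne c$ and $\log|Df(z)|=-(1+o(1))\Lambda(x)$, uniformly in $z$. This proves (a) for $x$ in a neighborhood of $\Crit(f)$. Outside this neighborhood, (a) follows from the uniform continuity of $Df$ once $\delta$ is small.
\end{proof}

Let $\xi$ be the finite partition of $X$ into $\Crit(f)$ and the components of its complement. Put $\xi_q=\bigvee_{j<q}f^{-j}\xi$. Since $\chi\ge0$, every invariant measure vanishes on $\Crit(f)$, and hence on the boundaries of the elements of $\xi_q$. The elements of $\xi_q$ of positive measure are intervals whose first $q$ iterates avoid $\Crit(f)$. By Lemma \ref{cover}(a), their lengths tend to $0$ as $q\to\infty$. So $\xi$ is a generator for every invariant measure.

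For a finite measure $\alpha$, write $\|\alpha\|$ for its mass and $H_q(\alpha)$ for the entropy of $\xi_q$ with respect to $\alpha/\|\alpha\|$, with $H_q(0)=0$. We also write $\|\cdot\|$ for the total variation norm. For a continuous function $\phi$ and a number $a>\max_{\rho\in\mathcal P(f)}\int\phi\,d\rho$, put
$$K(\phi,a)=\sup\{S_m\phi(c)-ma\colon m\ge0,\ c\in\Crit(f)\}.$$
This is finite by the definition of $\mathcal P(f)$.

\subsection{Splitting of ergodic measures}

\begin{prop}\label{split}
For every $\varepsilon\in(0,1/3)$ there is $\sigma\in(0,\varepsilon)$ with the following property. For every ergodic $\nu\in\M(f)$ there are finite measures $\alpha,\beta$ with $\alpha+\beta\in\M$ such that:
\begin{itemize}
\item[(a)] $\dist(\alpha+\beta,\nu)\le\varepsilon$, $\int\psi_\sigma d(\alpha+\beta)\ge\int\psi_\sigma d\nu-\varepsilon$, and $\|f_*\alpha-\alpha\|\le4\varepsilon$;
\item[(b)] $\chi(\nu)\ge\int\psi_\sigma d\alpha-8\Lambda_0\varepsilon$;
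\item[(c)] for every $q\ge1$,
$$h(\nu)\le\frac{\|\alpha\|}qH_q(\alpha)+2\varepsilon+2H_0(\varepsilon)+2(q+1)\varepsilon\log\#\xi;$$
\item[(d)] $\int\phi\,d\beta\le a\|\beta\|+(K(\phi,a)+1)\varepsilon$ for every $1$-Lipschitz function $\phi$ and every $a>\max_{\rho\in\mathcal P(f)}\int\phi\,d\rho$.
\end{itemize}
\end{prop}

\begin{proof}
Take $\delta$ from Lemma \ref{local}. Choose $\sigma\in(0,\varepsilon)$ so small that $\{|Df|<\sigma\}$ lies in the $\delta$-neighborhood of $\Crit(f)$ and
$$2\Lambda_0|\log\delta|\le\varepsilon|\log\sigma|.$$
Let $A_n$ be the set of points $x$ whose orbit avoids $\Crit(f)$ and for which:
\begin{itemize}
\item[-] $\dist(\delta_x^n,\nu)\le\varepsilon$ and $\int\psi_\sigma d\delta_x^n\ge\int\psi_\sigma d\nu-\varepsilon$;
\item[-] $\bigl|\log|Df^j(x)|-j\chi(\nu)\bigr|\le\varepsilon n$ for $0\le j\le n$;
\item[-] the element of $\xi_n$ containing $x$ has $\nu$-measure at most $e^{-n(h(\nu)-\varepsilon)}$.
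\end{itemize}
By the ergodic theorem and the Shannon--McMillan--Breiman theorem, we can fix $n\ge1/\varepsilon$ with $\nu(A_n)\ge1/2$. Since $\chi(\nu)\ge0$, we have $S_n\Lambda\le2\Lambda_0n$ on $A_n$.
\smallskip

\noindent{\it Step 1: Blocks.}
Let $x\in A_n$ and $x_i=f^i(x)$. We go through the times $i=0,\dots,n-1$ in order, skipping those that lie in an earlier block. If $|Df(x_i)|\ge\sigma$, call $i$ \emph{free}. Otherwise choose $c\in\Crit(f)$ with $|x_i-c|\le\delta$, and put $e_j=|x_{i+j}-f^j(c)|$. Let $m\ge1$ be the least integer such that
$$i+m=n\qquad\text{or}\qquad e_m>\delta e^{-\varepsilon\Lambda(x_{i+m})}.$$
Call $[i,i+m)$ a \emph{block}.

At the first time of a block, $\Lambda\ge|\log\sigma|$. So the number $b$ of blocks satisfies
\begin{equation}\label{blocks}
b\le\frac{2\Lambda_0n}{|\log\sigma|}\le\frac{\varepsilon n}{|\log\delta|}\le\varepsilon n.
\end{equation}
In particular, the free times form at most $b+1\le2\varepsilon n$ maximal runs.
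\smallskip

\noindent{\it Step 2: The derivative along blocks.}
By Lemma \ref{local},
\begin{align*}
e_1&\le e^{\varepsilon\Lambda(x_i)}|Df(x_i)|,\\
e_{j+1}&\le e^{\varepsilon\Lambda(x_{i+j})}|Df(x_{i+j})|\,e_j\qquad(1\le j<m).
\end{align*}
If $i+m<n$, the stopping rule therefore gives
$$\log|Df^m(x_i)|\ge\log\delta-\varepsilon\sum_{j=0}^m\Lambda(x_{i+j}).$$
If $i+m=n$, the definition of $A_n$ gives $\log|Df^m(x_i)|\ge-2\varepsilon n$.

Sum over all blocks. Each time is counted at most twice in the sums of $\Lambda$. By \eqref{blocks}, the blocks contribute at least $-(3+4\Lambda_0)\varepsilon n$ to $\log|Df^n(x)|$. At free times $\log|Df|=\psi_\sigma$. Hence
\begin{equation}\label{freechi}
\chi(\nu)\ge\frac1n\sum_{i\text{ free}}\psi_\sigma(x_i)-8\Lambda_0\varepsilon.
\end{equation}

\noindent{\it Step 3: Construction of $\alpha$ and $\beta$.}
The \emph{pattern} of $x$ consists of the positions of its blocks and, for each block $[i,i+m)$, the point $c$ and the element of $\xi$ containing $x_i$. By \eqref{blocks} there are at most $\exp(2n(H_0(\varepsilon)+\varepsilon\log\#\xi))$ patterns.

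By Lemma \ref{local}(a), the points $x_{i+j}$ and $f^j(c)$ lie in the same element of $\xi$ for $1\le j<m$. So the pattern determines the $\xi$-itinerary of $x$ at all times that are not free.

The set $A_n$ meets at least $e^{n(h(\nu)-\varepsilon)}/2$ elements of $\xi_n$. Hence there is a finite set $Y\subset A_n$ whose points lie in distinct elements of $\xi_n$ and share one pattern, with
\begin{equation}\label{sizeY}
\frac1n\log\#Y\ge h(\nu)-2\varepsilon-2H_0(\varepsilon)-2\varepsilon\log\#\xi.
\end{equation}
Let $\Phi\subset[0,n)$ be their common set of free times, and let $\rho_Y$ be the uniform distribution on $Y$. Put
$$\alpha=\frac1n\sum_{i\in\Phi}f^i_*\rho_Y,\qquad\beta=\frac1n\sum_{i\in[0,n)\setminus\Phi}f^i_*\rho_Y.$$

Item (a) follows from the definition of $A_n$ and the bound on the number of runs. Item (b) follows from \eqref{freechi}. On a block we have $e_j\le\delta<\varepsilon$ for $0\le j<m$, so
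$$\sum_{j<m}\phi(x_{i+j})\le ma+K(\phi,a)+m\varepsilon.$$
Together with \eqref{blocks}, this gives (d).
\smallskip

\noindent{\it Step 4: Entropy.}
We argue as in Misiurewicz's proof of the variational principle \cite{Mis}. The partition $\bigvee_{i\in\Phi}f^{-i}\xi$ separates the points of $Y$, so its $\rho_Y$-entropy is $\log\#Y$.

Fix a residue class modulo $q$. The windows $[i,i+q)$, with $i\in\Phi$ in this class, cover all but at most $q$ times of each run of $\Phi$. Use subadditivity of entropy, average over the residue classes, and then use concavity. We obtain
\begin{align*}
\log\#Y&\le\frac1q\sum_{i\in\Phi}H_q(f^i_*\rho_Y)+2\varepsilon nq\log\#\xi\\
&\le\frac{n\|\alpha\|}qH_q(\alpha)+2\varepsilon nq\log\#\xi.
\end{align*}
With \eqref{sizeY}, this proves (c).
\end{proof}

\subsection{End of the proof of Theorem D}

\begin{proof}[Proof of Theorem D]
By Theorem A, $\I=\lI$. So $\I$ vanishes at every post-critical measure, by Lemmas \ref{regular}(a) and \ref{flat}. The function $\I$ is non-negative and lower semi-continuous. It is convex because $\F$ is affine on $\M(f)$. Hence $\I=0$ on $\mathcal P(f)$. For every decomposition as in the theorem, it follows that
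$$\I(\mu)\le(1-t)\I(\mu_1)\le(1-t)(\chi(\mu_1)-h(\mu_1)).$$
It remains to find a decomposition for which the reverse inequality holds.

Take $\varepsilon_k\to0$, and let $\sigma_k$ be given by Proposition \ref{split}. Since $\int\psi_{\sigma_k}d\mu\ge\chi(\mu)$, the definition of $\I$ and Proposition \ref{lower}(b) provide ergodic measures $\nu_k$ with
$$\dist(\nu_k,\mu)<\varepsilon_k,\qquad\int\psi_{\sigma_k}d\nu_k>\chi(\mu)-\varepsilon_k,\qquad\F(\nu_k)>-\I(\mu)-\varepsilon_k.$$
Let $\alpha_k,\beta_k$ be the corresponding measures from Proposition \ref{split}. Passing to a subsequence, assume that $\alpha_k\to\alpha$ and $\beta_k\to\beta$ weakly.

By (a), $\alpha+\beta=\mu$, and both $\alpha$ and $\beta$ are invariant. Write $\beta=t\mu_0$ and $\alpha=(1-t)\mu_1$ with $\mu_0,\mu_1\in\M(f)$. If $t=0$ or $t=1$, choose the undetermined measure in $\mathcal P(f)$. By (d),
$$\int\phi\,d\mu_0\le\max_{\rho\in\mathcal P(f)}\int\phi\,d\rho$$
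for every Lipschitz function $\phi$. So $\mu_0\in\mathcal P(f)$ by the Hahn--Banach theorem.

The boundaries of the elements of $\xi_q$ are $\alpha$-null. Letting $k\to\infty$ and then $q\to\infty$ in (c) gives
$$\limsup_{k\to\infty}h(\nu_k)\le(1-t)h(\mu_1).$$

Fix $\sigma>0$. For large $k$ we have $\psi_{\sigma_k}\le\psi_\sigma$. By (a) and (b),
$$\chi(\nu_k)\ge\chi(\mu)-\int\psi_\sigma d\beta_k-(8\Lambda_0+2)\varepsilon_k.$$
Letting $k\to\infty$ and then $\sigma\to0$ gives
$$\liminf_{k\to\infty}\chi(\nu_k)\ge\chi(\mu)-t\chi(\mu_0)=(1-t)\chi(\mu_1).$$

Therefore $-\I(\mu)\le(1-t)(h(\mu_1)-\chi(\mu_1))$, which proves the formula. The description of the zeros follows, because $h\le\chi$ by Proposition \ref{lower}.
\end{proof}

\section*{Appendix. Mixing $C^1$ maps are exact}

This fact is known, cf.\ \cite[Proposition 2.34]{Rue}. We include a proof for completeness.

Let $f\colon[0,1]\to[0,1]$ be $C^1$ and topologically mixing, and put $G=f^2$. For every interval $U$ and every $a\in(0,1/2)$, mixing implies that $f^n(U)\supset[a,1-a]$ for all large $n$. So it suffices to show that $G((0,1))$ contains both endpoints. By symmetry we only consider the endpoint $0$. Suppose $0\notin G((0,1))$.

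Since $f$ is onto, $f((0,1))\supset(0,1)$, and so $0\notin f((0,1))$. If $f(1)=0$, then $1\notin f((0,1))$, which forces $f(0)=1$. If $f(1)\ne0$, then $f(0)=0$ and $f>0$ on $(0,1]$. In both cases $G(0)=0$ and $G>0$ on $(0,1]$.

As $G$ is mixing, it maps no interval $[0,a]$ or $[a,1]$ with $0<a<1$ into itself. The first restriction gives $DG(0)\ge1$, so $G$ is increasing near $0$. It then also gives $G(x)>x$ for all small $x>0$. Since $G>0$ on $(0,1]$, it follows that $G([a,1])\subset[a,1]$ for small $a>0$. This is a contradiction.

\begin{thebibliography}{99}

\bibitem{BC} M. Benedicks and L. Carleson, \emph{On iterations of $1-ax^2$ on $(-1,1)$}, Ann. of Math. 122 (1985), 1--25.

\bibitem{Bur} D. Burguet, \emph{Entropy of physical measures for $C^\infty$ smooth systems}, arXiv:1812.04308.

\bibitem{BCS} J. Buzzi, S. Crovisier and O. Sarig, \emph{Continuity properties of Lyapunov exponents for surface diffeomorphisms}, Invent. Math. 230 (2022), 767--849.

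\bibitem{Chu} Y. M. Chung, \emph{Large deviations on Markov towers}, Nonlinearity 24 (2011), 1229--1252.

\bibitem{CRT} Y. M. Chung, J. Rivera-Letelier and H. Takahasi, \emph{Large deviation principle in one-dimensional dynamics}, Invent. Math. 218 (2019), 853--888; arXiv:1610.00822. Lemmas 2.3 and 3.2 are numbered as quoted in \cite{CT}.

\bibitem{CT} Y. M. Chung and H. Takahasi, \emph{Large deviation principle for $S$-unimodal maps with flat critical points}, J. Math. Soc. Japan 74 (2022), 129--150; arXiv:1708.03695.

\bibitem{DL} A. Delplanque and H. Li, \emph{Continuity of Lyapunov exponents for $C^r$ one-dimensional maps}, arXiv:2510.18804.

\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large deviations techniques and applications}, 2nd ed., Springer, 1998.

\bibitem{Dob} N. Dobbs, \emph{On cusps and flat tops}, Ann. Inst. Fourier 64 (2014), 571--605.

\bibitem{EKW} A. Eizenberg, Y. Kifer and B. Weiss, \emph{Large deviations for $\mathbb Z^d$-actions}, Comm. Math. Phys. 164 (1994), 433--454.

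\bibitem{HK} F. Hofbauer and G. Keller, \emph{Quadratic maps without asymptotic measure}, Comm. Math. Phys. 127 (1990), 319--337.

\bibitem{Kat} A. Katok, \emph{Lyapunov exponents, entropy and periodic orbits for diffeomorphisms}, Publ. Math. IH\'ES 51 (1980), 137--173.

\bibitem{Kif} Y. Kifer, \emph{Large deviations in dynamical systems and stochastic processes}, Trans. Amer. Math. Soc. 321 (1990), 505--524.

\bibitem{Mis} M. Misiurewicz, \emph{A short proof of the variational principle for a $\mathbb Z_+^N$ action on a compact space}, Ast\'erisque 40 (1976), 147--157.

\bibitem{PS} C.-E. Pfister and W. G. Sullivan, \emph{Large deviations estimates for dynamical systems without the specification property. Application to the $\beta$-shifts}, Nonlinearity 18 (2005), 237--261.

\bibitem{Rue} S. Ruette, \emph{Chaos on the interval}, University Lecture Series 67, Amer. Math. Soc., 2017.

\bibitem{TT} H. Takahasi and M. Tsujii, \emph{Existence of large deviations rate function for any $S$-unimodal map}, arXiv:1908.07716.

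\bibitem{Yom} Y. Yomdin, \emph{Volume growth and entropy}, Israel J. Math. 57 (1987), 285--300.

\bibitem{You} L.-S. Young, \emph{Some large deviation results for dynamical systems}, Trans. Amer. Math. Soc. 318 (1990), 525--543.

\end{thebibliography}

\end{document}
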